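\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 3.2}
\newtheorem*{maincor}{Corollary 3.4}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{basic}{Basic Properties}
\newtheorem*{notation}{Notation}
\newtheorem*{cl}{Claim}

\newcommand{\mC}{\mathbb C}
\newcommand{\mF}{\mathbb F}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{Frobenius splitting without a uniform boundary}
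\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A35, 14G17; Secondary 14B05, 14J26, 14J27}
\keywords{Globally F-split, F-pure, log Calabi--Yau, Halphen surface, Hasse invariant, modulo $p$ reduction}

\begin{abstract}
Schwede and Smith \cite{SS} showed that a globally F-split variety carries a boundary which makes it a globally F-split log Calabi--Yau pair. We prove that this boundary cannot in general be chosen independently of the characteristic. We give a smooth rational surface whose reductions are globally F-split in every characteristic $p\geq5$, while no log Calabi--Yau pair on it is of globally F-split type. As a corollary, we obtain a three-dimensional isolated singularity of F-pure type on which no log $\mQ$-Gorenstein pair is of F-pure type.
\end{abstract}

\maketitle

\section*{Introduction}

F-purity and F-regularity are defined without any assumption on the canonical divisor. To compare them with the singularities of birational geometry, one first has to choose a boundary. In a fixed characteristic this is always possible. Schwede and Smith \cite[Theorem 4.3]{SS} proved that a globally F-split normal projective variety $X$ has an effective $\mQ$-divisor $\Delta$ such that $K_X+\Delta\sim_{\mQ}0$ and $(X,\Delta)$ is globally F-split. They also proved that a globally F-regular variety has a globally F-regular log Fano boundary. Similar results for test ideals are due to Schwede \cite{Sc} and Ajit \cite{Aj}.

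These boundaries are built from the Frobenius map, and so they vary with $p$. This is the basic obstacle to using them in characteristic zero (see \cite[Section 7]{SS}, \cite[Remark 6.2]{Sc} and the introduction of \cite{Aj}). In this paper we decide whether, for F-splitting, the dependence on $p$ can be removed.

\begin{question}
Let $X$ be a normal complex projective variety whose reductions are globally F-split for all $p\gg0$. Is there an effective $\mQ$-divisor $\Delta$ on $X$ with $K_X+\Delta\sim_{\mQ}0$ such that the reductions of $(X,\Delta)$ are globally F-split for all $p\gg0$?
\end{question}

On surfaces, the corresponding question for F-regularity has an affirmative answer. A surface of globally F-regular type has a log Fano boundary by Okawa \cite{Ok}, Gongyo and Takagi \cite{GT}, and Hwang and Park \cite{HP}. Any such boundary works for all $p\gg0$ by \cite[Theorem 5.1]{SS}, which is the global counterpart of Takagi's theorem on klt pairs \cite[Corollary 3.4]{Ta}. For F-splitting, the closest result is that of Gongyo and Takagi \cite{GT}: a surface of dense globally F-split type has a log canonical boundary $\Delta$ with $K_X+\Delta\sim_{\mQ}0$. We show that the answer to the Question is nevertheless negative, already for surfaces.

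\begin{mainthm}
There is a smooth projective family of rational surfaces over $\mZ[1/6,\sqrt{-3}]$, with complex fiber $X$, which has the following properties.
\begin{enumerate}
\item Every geometric closed fiber is globally F-split.
\item There is exactly one effective $\mQ$-divisor $\Delta$ on $X$ with $K_X+\Delta\equiv0$. The reduction of $(X,\Delta)$ is not globally F-split in any characteristic $p\equiv2\pmod 3$.
\item Fix an integer $r\geq1$. If $p\equiv2\pmod3$ is sufficiently large, then a geometric fiber $X_p$ of characteristic $p$ carries no globally F-split pair $(X_p,\Delta)$ with $K_{X_p}+\Delta\equiv0$ and $r\Delta$ integral.
\end{enumerate}
\end{mainthm}

Thus even the denominators of the Schwede--Smith boundaries cannot be bounded independently of $p$, although every $X_p$ has a smooth anticanonical divisor.

The surface $X$ is the plane blown up nine times along a cubic $D$. In characteristic zero, no multiple of $D$ moves. Modulo $p$, the normal bundle of $D$ has finite order $n$, and $nD$ is a fiber of an elliptic fibration. When $D$ is supersingular it does not split the surface, but a divisor involving another fiber may do so. Theorem \ref{criterion} determines exactly when this happens. Its proof reads off F-splitting from the Hasse invariant on the base, in the spirit of the canonical bundle formula of Das and Schwede \cite{DS}. We then choose the plane embedding of $D$ so that the criterion holds at all supersingular primes at once.

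Taking a cone, we also answer the local form of the Question.

\begin{maincor}
There is a three-dimensional normal graded $\mC$-algebra $R$ with an isolated singularity such that $R$ is of F-pure type, but $(R,\Delta)$ is not of F-pure type for any effective $\mQ$-divisor $\Delta$ such that $K_R+\Delta$ is $\mQ$-Cartier.
\end{maincor}

We do not settle the questions of Schwede and Smith whether, in every dimension, globally F-regular type implies Fano type and globally F-split type implies Calabi--Yau type. Our surface is of Calabi--Yau type. What fails is the existence of a boundary in characteristic zero which accounts for its F-splitting.

\section{Preliminaries}

\subsection{Globally F-split pairs}
We recall what we need from \cite[Section 1.3]{BK} and \cite{SS}.

\begin{notation}
We denote by $k$ an algebraically closed field of characteristic $p\geq5$, and by $q$ a power $p^e$ with $e\geq1$. The Cartier operator on rational differential forms of top degree is denoted by $C$.
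\end{notation}

\begin{defn}
Let $X$ be a normal projective variety over $k$ and $\Delta$ an effective $\mQ$-divisor on $X$. The pair $(X,\Delta)$ is \textit{globally F-split} if
$$\cO_X\to F^e_*\cO_X(\lceil(q-1)\Delta\rceil)$$
splits for some $q$. We say that $X$ is globally F-split if $(X,0)$ is.
\end{defn}

This is called global sharp F-splitting in \cite{SS}. In the local case we follow Hara and Watanabe \cite[Definition 2.1]{HW}: a pair $(R,\Delta)$ is \textit{F-pure} if $R\to F^e_*R(\lfloor(q-1)\Delta\rfloor)$ splits for every $q$.

\begin{defn}
A pair over $\mC$ is of \textit{globally F-split type} (resp.\ \textit{F-pure type}) if it has a model over a finitely generated $\mZ$-subalgebra $\Lambda$ of $\mC$ whose geometric fibers are globally F-split (resp.\ F-pure) at all closed points of a dense open subset of $\Spec\Lambda$.
\end{defn}

These notions do not depend on the model.

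\begin{basic}
Let $X$ be a smooth projective variety over $k$ and $\omega$ a nonzero rational form of top degree.
\begin{enumerate}
\item[(i)] We have $\Hom(F^e_*\cO_X,\cO_X)\cong H^0(X,(1-q)K_X)$. The section $f\omega^{1-q}$ corresponds to the map $g\mapsto C^e(fg\omega)/\omega$. In particular, $C^e(f\omega)/\omega$ is a constant for every such section.
\item[(ii)] The pair $(X,\Delta)$ is globally F-split if and only if, for some $q$, there is a section $f\omega^{1-q}$ whose divisor is at least $(q-1)\Delta$ and which satisfies $C^e(f\omega)\neq0$.
\item[(iii)] When $\Delta=0$, it is enough to consider $q=p$ in (ii).
\end{enumerate}
\end{basic}

The next lemma is well known.

\begin{lem}\label{pair}
Let $X$ be a smooth projective surface over $k$ and $D\in|-K_X|$ a smooth irreducible curve. Then $(X,D)$ is globally F-split if and only if the elliptic curve $D$ is ordinary.
\end{lem}

\begin{proof}
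Take $\omega$ with divisor $-D$. Up to a scalar, $\omega^{1-q}$ is the only nonzero section whose divisor is at least $(q-1)D$. Also $C(\omega)=c\,\omega$ for some $c\in k$. Hence $(X,D)$ is globally F-split if and only if $c\neq0$. The residue of $\omega$ is a nonzero regular form on $D$, and the Cartier operator commutes with the residue map. Therefore $c\neq0$ if and only if $D$ is ordinary.
\end{proof}

\subsection{The Hasse invariant}
Let $Z$ be a smooth projective curve of genus one over a field $K$ of characteristic $p$. Let $\eta=g\,dx$ be a nonzero regular form on $Z$, where $x$ is a separating variable. The \textit{Hasse invariant} $H(\eta)\in K$ is the coefficient of the relative Cartier operator with respect to $\eta$. Explicitly, it is characterized by
\begin{equation}\label{hassedef}
g=H(\eta)\,g^px^{p-1}+\frac{\partial h}{\partial x}\qquad\text{for some }h\in K(Z).
\end{equation}
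It is unchanged by field extension, and $H(\lambda\eta)=\lambda^{1-p}H(\eta)$ for $\lambda\in K^*$. Regular forms on $Z$ are canonically identified with regular forms on its Jacobian. This identification preserves $H$, since it is induced by an isomorphism over $\overline K$.

For the curve $y^2=x^3+Ax+B$ and the form $dx/y$, the Hasse invariant is the coefficient $H_p(A,B)$ of $x^{p-1}$ in $(x^3+Ax+B)^{(p-1)/2}$. This polynomial is homogeneous when $A$ and $B$ are given the weights $2$ and $3$. By Igusa's theorem \cite[Theorem 12.4.3]{KM}, it has only simple zeros on the locus $4A^3+27B^2\neq0$.

\begin{lem}\label{igusa}
Let $A,B\in k[[t]]$, and suppose that $y^2=x^3+A(0)x+B(0)$ is a supersingular elliptic curve. If $2AB'-3A'B$ does not vanish at $t=0$, then $\ord_0H_p(A,B)=1$.
\end{lem}

\begin{proof}
Near $(A(0),B(0))$, the zero scheme of $H_p$ is the reduced orbit of the multiplicative group acting with weights $2$ and $3$. Its tangent line is spanned by $(2A(0),3B(0))$. The hypothesis says that $(A'(0),B'(0))$ does not lie on this line.
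\end{proof}

\begin{lem}\label{cartier}
Let $Z$ and $\eta$ be as above, with $K=k(t)$. Then, for every $f\in k(t)$,
$$C(f\,\eta\wedge dt)=\eta\wedge C\bigl(fH(\eta)\,dt\bigr).$$
\end{lem}

\begin{proof}
The elements $x,t$ form a $p$-basis of $K(Z)$. By \eqref{hassedef},
$$f\,\eta\wedge dt=g^px^{p-1}fH(\eta)\,dx\wedge dt+d(fh\,dt).$$
The Cartier operator kills the second term. Since $fH(\eta)\in k(t)$, it sends the first term to $g\,dx\wedge C(fH(\eta)\,dt)$.
\end{proof}

\section{F-splitting of Halphen surfaces}

In this section we decide which surfaces with $K_X^2=0$ and a smooth anticanonical curve are globally F-split, among rational surfaces over $k$. If the curve is ordinary, then the surface is globally F-split by Lemma \ref{pair}. So the issue is the supersingular case.

\begin{notation}
Let $X$ be a smooth projective rational surface over an algebraically closed field with $K_X^2=0$, and let $D\in|-K_X|$ be a smooth irreducible curve. We denote by $n\leq\infty$ the order of $N=\cO_D(D)$ in $\Pic^0(D)$. We fix a rational two-form $\omega$ with divisor $-D$.
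\end{notation}

We begin with the classical description of the multiples of $D$ (cf.\ \cite[Chapter V, \S6]{CD}). It is valid in any characteristic.

\begin{lem}\label{pencil}
We have $h^0(X,mD)=1$ for $0\leq m<n$. If $n<\infty$, then $|nD|$ defines a morphism $\pi:X\to\mP^1$ with $\pi_*\cO_X=\cO_{\mP^1}$, and $nD$ is one of its fibers.
\end{lem}

\begin{proof}
Consider the exact sequences
$$0\to\cO_X((m-1)D)\to\cO_X(mD)\to N^m\to0.$$
For $0<m<n$, the line bundle $N^m$ has no cohomology. Since $H^1(X,\cO_X)=0$, we get $h^0(X,mD)=1$ and $h^1(X,mD)=0$ for $0\leq m<n$. If $n$ is finite, it follows that $h^0(X,nD)=2$ and that some section vanishes nowhere on $D$. Thus $|nD|$ is a pencil without base points. The base of its Stein factorization is rational, and no smaller multiple of $D$ moves. Hence $\pi_*\cO_X=\cO_{\mP^1}$.
\end{proof}

For the rest of this section, suppose that the ground field is $k$ and that $D$ is supersingular. If $n$ is finite, then it is prime to $p$. In that case $\pi$ is a fibration in curves of arithmetic genus one. It is relatively minimal because $K_X$ has degree zero on every vertical curve, and its generic fiber is smooth because $p\geq5$.

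Let $J\to\mP^1$ be the relatively minimal Jacobian fibration. By \cite[Theorem 6.6]{LLR}, corresponding fibers of $X$ and $J$ have the same Kodaira type, apart from their multiplicities. There is no wild ramification for $p\geq5$. Hence the degree of the minimal discriminant of $J$ is the sum of the Euler numbers of the singular fibers, which is $c_2(X)=12$. Choose a coordinate $t$ on $\mP^1$ such that $nD$ lies over $t=0$. Then $J$ has a minimal Weierstrass equation
\begin{equation}\label{weier}
y^2=x^3+A(t)x+B(t),\qquad\deg A\leq4,\quad\deg B\leq6,
\end{equation}
with good reduction at $t=0$.

\begin{defn}
We put $\nu=\ord_0H_p(A(t),B(t))$, with $\nu=\infty$ if this polynomial is zero.
\end{defn}

The number $\nu$ does not depend on the choice of $t$ or of the minimal equation.

\begin{thm}\label{criterion}
Suppose that $D$ is supersingular. Then $X$ is globally F-split if and only if $n$ is finite and $n\nu\leq p-1$.
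\end{thm}

\begin{proof}
If $n=\infty$, then $\omega^{1-p}$ spans $H^0(X,(1-p)K_X)$, and $X$ is not globally F-split by Lemma \ref{pair}. So we assume that $n$ is finite. Write
$$\omega=\eta\wedge\frac{dt}{t},$$
where $\eta$ is a regular form on the generic fiber of $\pi$. In terms of \eqref{weier}, we have $\eta=\lambda(t)\,dx/y$ for some $\lambda\in k(t)^*$.

\begin{cl}
The function $\lambda$ is a unit at $t=0$, and the fiber of $J$ at $t=0$ is supersingular.
\end{cl}

\begin{proof}[Proof of Claim]
Let $X'$ be the normalization of the base change of $X$ to $k[[u]]$, where $u^n=t$. Near a point of $D$ we have $t=vz^n$, where $v$ is a unit and $z$ is a local equation of $D$. There, $X'$ is obtained from $X\times_{\mP^1}\Spec k[[t]]$ by adjoining the $n$-th root $u/z$ of $v$. This extension is \'etale, since $p\nmid n$. Consequently $X'$ is smooth and proper over $k[[u]]$, and its closed fiber is an \'etale cover of $D$.

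The pullback $n\,\eta\wedge du/u$ of $\omega$ has a simple pole along the closed fiber and no other zero or pole. Hence $\eta$ generates $\Omega^1_{X'/k[[u]]}$. By Hensel's lemma $X'$ has a section, so it is an elliptic curve over $k[[u]]$. By the uniqueness of good models, it is the base change of $J$. Thus $dx/y$ also generates $\Omega^1_{X'/k[[u]]}$, and $\lambda(u^n)$ is a unit. Finally, the fiber of $J$ at $t=0$ is isogenous to $D$.
\end{proof}

By the claim, $H(\eta)=\lambda^{1-p}H_p(A,B)$ has an expansion $\sum_{i\geq0}h_it^i$ of order $\nu$.

A rational function with poles only along $D$ is constant on the general fiber of $\pi$, so it is a polynomial in $t^{-1}$. The function $t^{-1}$ has a pole of order $n$ along $D$. Therefore the sections
$$t^{-j}\omega^{1-p},\qquad 0\leq j\leq(p-1)/n,$$
form a basis of $H^0(X,(1-p)K_X)$. For these $j$, Lemma \ref{cartier} gives
$$C(t^{-j}\omega)=\eta\wedge C\Bigl(t^{-j}H(\eta)\frac{dt}{t}\Bigr)=\Bigl(\sum_{i\geq0}h_{j+pi}^{1/p}\,t^i\Bigr)\omega.$$
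The factor in parentheses is a constant by Basic Property (i). Hence
\begin{equation}\label{value}
C(t^{-j}\omega)=h_j^{1/p}\,\omega.
\end{equation}
Since $C$ is semilinear, $X$ is globally F-split if and only if $h_j\neq0$ for some $j\leq(p-1)/n$. This is the condition $n\nu\leq p-1$.
\end{proof}

To apply the theorem we must control $\nu$. One sufficiently degenerate fiber is enough for this.

\begin{prop}\label{I9}
Suppose that $D$ is supersingular, that $n$ is finite, and that $\pi$ has a fiber of type $I_9$. Then $\nu=1$. In particular, $X$ is globally F-split if and only if $n<p$.
\end{prop}

\begin{proof}
Choose $t$ so that the fiber of type $I_9$ lies over $t=1$, and put $W=2AB'-3A'B$. The coefficient of $t^9$ in $W$ has the factor $2\cdot6-3\cdot4=0$, so $\deg W\leq8$.

At $t=1$ the reduction is multiplicative. Thus $A$ and $B$ are units there, and $4+27B^2/A^3$ has a zero of order $9$. Since $p\geq5$, the derivative
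$$\Bigl(\frac{B^2}{A^3}\Bigr)'=\frac{BW}{A^4}$$
has a zero of order exactly $8$ at $t=1$. It follows that $W=c(t-1)^8$ with $c\neq0$, so $W(0)\neq0$. The fiber of $J$ at $t=0$ is supersingular by the claim above, and Lemma \ref{igusa} gives $\nu=1$.
\end{proof}

\section{Main Theorem}

We first describe the surfaces that we use.

Let $E$ be an elliptic curve with origin $O$ over an algebraically closed field, and let $Q\in E$. Embed $E$ in $\mP^2$ by the linear system $|2[O]+[Q]|$. Blow up nine times, each time at the point corresponding to $O$ on the strict transform of $E$. We denote the resulting surface by $X(E,Q)$. It satisfies $K^2=0$, and the strict transform $D\cong E$ of the cubic is anticanonical.

Let $\ell$ be the pullback of the class of a line, and let $e_1,\dots,e_9$ be the classes of the total transforms of the exceptional curves. Then $\ell|_D\sim2[O]+[Q]$ and $e_i|_D\sim[O]$. Under the usual identification of $\Pic^0(D)$ with $E$, this gives
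\begin{equation}\label{restr}
N=\Bigl(3\ell-\sum_{i=1}^9e_i\Bigr)\Big|_D=3Q,\qquad(\ell-e_1-e_2-e_3)|_D=Q.
\end{equation}

\begin{lem}\label{fiber}
Let $E$ be a supersingular elliptic curve over $k$, and let $Q$ be a torsion point which does not lie in the subgroup generated by $3Q$. Then the fibration $\pi$ on $X=X(E,Q)$ has a fiber of type $I_9$.
\end{lem}

\begin{proof}
The strict transforms of the first eight exceptional curves have classes $e_i-e_{i+1}$. They form a chain of $(-2)$-curves disjoint from $D$, so they lie in one fiber $G\neq nD$. The chain is negative definite, so $G$ has at least one more component. On the other hand, the components of $G$ are linearly independent in the lattice $D^\perp\subset\Pic(X)$, which has rank $9$. Hence $G$ has exactly nine components, and its type is $I_9$, $I_4^*$ or $II^*$.

A fiber of type $I_4^*$ contains no chain of eight curves. Suppose that $G$ is of type $II^*$. Then eight of its components span a unimodular sublattice $L\subset D^\perp$ of type $E_8$. The class $D$ is primitive because $D\cdot e_9=1$. Therefore $D^\perp=L\oplus\mZ D$. Since $G$ is disjoint from $D$, every element of $L$ restricts trivially to $D$. So the image of $D^\perp$ in $\Pic^0(D)$ is generated by $N=3Q$. By \eqref{restr} this image contains $Q$, contrary to the hypothesis.
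\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
There is a smooth projective family of rational surfaces over $\mZ[1/6,\sqrt{-3}]$, with complex fiber $X$, which has the following properties.
\begin{enumerate}
\item Every geometric closed fiber is globally F-split.
\item There is exactly one effective $\mQ$-divisor $\Delta$ on $X$ with $K_X+\Delta\equiv0$. The reduction of $(X,\Delta)$ is not globally F-split in any characteristic $p\equiv2\pmod 3$.
\item Fix an integer $r\geq1$. If $p\equiv2\pmod3$ is sufficiently large, then a geometric fiber $X_p$ of characteristic $p$ carries no globally F-split pair $(X_p,\Delta)$ with $K_{X_p}+\Delta\equiv0$ and $r\Delta$ integral.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Lambda=\mZ[1/6,\sqrt{-3}]$, and consider
$$E:\ y^2=x^3-243,\qquad P=(7,10),\qquad T=(0,9\sqrt{-3}),\qquad Q=P+T.$$
Then $E$ is an elliptic curve over $\mZ[1/6]$, and $Q$ is a section of it over $\Lambda$. The point $T$ is a flex, so it has order $3$ and $3Q=3P$. The point $P$ has infinite order by the Nagell--Lutz theorem, since $10^2$ does not divide $27\cdot243^2$.

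The construction of $X(E,Q)$ can be carried out over $\Lambda$, because each step is the blow-up of a smooth family along a section. This gives our family. Let $X_p$ be any geometric closed fiber, where $p\geq5$ is its characteristic. Let $D_p$ be the reduction of $D$, and let $n_p$ be the order of its normal bundle. By \eqref{restr}, $n_p$ is the order of $3P$ in $E(\mF_p)$.

$(1)$ If $p\equiv1\pmod3$, then $D_p$ is ordinary, because its $j$-invariant is zero. By Lemma \ref{pair}, $(X_p,D_p)$ is globally F-split, and hence so is $X_p$.

Suppose that $p\equiv2\pmod3$. Cubing is a bijection of $\mF_p$, so $E(\mF_p)$ has $p+1$ elements and $D_p$ is supersingular. Since $3$ divides $p+1$, the subgroup $3E(\mF_p)$ has index at least $3$. Therefore
$$n_p\leq\frac{p+1}{3}<p.$$
Moreover $-3$ is not a square in $\mF_p$, so the reduction of $T$ does not lie in $E(\mF_p)$. Hence the reduction of $Q$ does not lie in $E(\mF_p)$, whereas every multiple of $3Q=3P$ does. By Lemma \ref{fiber}, $X_p$ has a fiber of type $I_9$. Proposition \ref{I9} now shows that $X_p$ is globally F-split.

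$(2)$ Let $\Delta$ be effective with $K_X+\Delta\equiv0$, and choose $m\geq1$ such that $m\Delta$ is integral. Numerical and linear equivalence agree on a smooth rational surface, so $m\Delta\in|mD|$. Since $3Q$ has infinite order, Lemma \ref{pencil} gives $\Delta=D$. For $p\equiv2\pmod3$ the curve $D_p$ is supersingular, so $(X_p,D_p)$ is not globally F-split by Lemma \ref{pair}.

$(3)$ Each of the nonzero points $3P,6P,\dots,3rP$ reduces to $O$ at only finitely many primes. So $n_p>r$ for all sufficiently large $p$. For such $p$, Lemma \ref{pencil} shows that $rD_p$ is the only member of $|-rK_{X_p}|$. Hence $D_p$ is the only effective $\Delta$ with $K_{X_p}+\Delta\equiv0$ and $r\Delta$ integral. We conclude by $(2)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] The closed points of residue characteristic $p\equiv2\pmod3$ are dense in the base of every model. Hence $X$ is of globally F-split type and $(X,D)$ is not. This answers the Question in the introduction.
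\item[(ii)] The boundaries promised by \cite[Theorem 4.3]{SS} can be written down here. Let $p\equiv2\pmod3$, and let $G$ be any smooth fiber of $X_p\to\mP^1$ disjoint from $D_p$. Choose $t$ so that $G$ lies over $t=\infty$. Then \eqref{value} with $j=1$ shows that
$$\Delta_p=\Bigl(1-\frac{n_p}{p-1}\Bigr)D_p+\frac{1}{p-1}\,G$$
makes $X_p$ a globally F-split log Calabi--Yau pair. This pair is klt, while the only log Calabi--Yau pair on $X$ is not.
\end{enumerate}
\end{rem}

Finally we pass to the cone over $X$. The boundaries in the following statement are not assumed to be homogeneous.

\begin{cor}\label{cone}
There is a three-dimensional normal graded $\mC$-algebra $R$ with an isolated singularity such that $R$ is of F-pure type, but $(R,\Delta)$ is not of F-pure type for any effective $\mQ$-divisor $\Delta$ such that $K_R+\Delta$ is $\mQ$-Cartier.
\end{cor}

\begin{proof}
Let $X$ be as in Theorem \ref{main}, let $L$ be an ample divisor on $X$, and put $R=\bigoplus_{j\geq0}H^0(X,jL)$. This is a normal ring of dimension three, and it is regular away from the vertex. After shrinking the base of a model, its geometric closed fibers are the section rings $R_p$ of the surfaces $X_p$. We denote by $\mathfrak m$ the homogeneous maximal ideal of $R_p$.

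For $m\geq0$, we have
$$R(-mK_R)=\bigoplus_{j\in\mZ}H^0(X,-mK_X+jL),$$
and similarly for $R_p$. The terms with $j<0$ vanish in both cases, because $D$ is nef and $D\cdot(-mK_X+jL)<0$.

Under the isomorphism $\Hom(F^e_*R_p,R_p)\cong R_p((1-q)K_{R_p})$, an element of degree $j$ sends the part of $R_p$ of degree $i$ to the part of degree $(i+j)/q$. An element of degree zero has the same value at $1$ as the corresponding map $F^e_*\cO_{X_p}\to\cO_{X_p}$. Since there are no elements of negative degree, a map $\phi$ is surjective at $\mathfrak m$ if and only if its component $\phi_0$ of degree zero is a nonzero scalar multiple of a splitting of $X_p$. In particular, $R$ is of F-pure type by Theorem \ref{main} (1).

Now let $\Delta$ be effective, and let $m\geq1$ be such that $m(K_R+\Delta)$ is Cartier. There is an element $\theta\in R(-mK_R)$ whose divisor is $m\Delta$ near the vertex. Let $s\in H^0(X,-K_X)$ define $D$. By Lemma \ref{pencil},
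$$\theta=cs^m+(\text{terms of positive degree})\qquad\text{for some }c\in\mC.$$
Choose a model over which all these data are defined. Take a general closed point whose characteristic satisfies $p\equiv2\pmod3$ and $p\nmid m$. We use the same letters for the reductions of $\Delta$, $\theta$, $c$ and $s$.

Suppose that $(R_p,\Delta)$ is F-pure, and choose $q\equiv1\pmod m$. Then there is an element $\phi\in R_p((1-q)K_{R_p})$ which is surjective at $\mathfrak m$ and whose divisor is at least $(q-1)\Delta$. The function $\phi^m/\theta^{q-1}$ is regular at $\mathfrak m$. So we can write
$$a\,\phi^m=b\,\theta^{q-1},\qquad a,b\in R_p,\quad a\notin\mathfrak m.$$
Taking components of degree zero, we obtain
$$a_0\,\phi_0^m=b_0\,c^{q-1}s^{m(q-1)}.$$
The left side is nonzero, so the divisor of $\phi_0$ is $(q-1)D_p$. Then $(X_p,D_p)$ is globally F-split, which contradicts Theorem \ref{main} (2). Since such closed points are dense, $(R,\Delta)$ is not of F-pure type.
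\end{proof}

\end{document}
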